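\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumptionI}{Assumption (I)}
\newtheorem*{assumptionM}{Assumption (M)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bt}{\boldsymbol\vartheta}
\newcommand{\km}{k_{\max}}

\begin{document}

\title{Selecting the Number of Classes of a Hidden Markov Random Field by Penalized Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the choice of the number of classes in unsupervised segmentation, when the classes are Gaussian and the labels form a Gibbs field. For a finite sample and without any mixing assumption, we bound the probability that the Bayesian Information Criterion (BIC) selects a wrong number. When the interactions are bounded, this shows that BIC is consistent for the hidden Potts model at every temperature, the critical one included. It is also consistent for general nearest neighbour fields if the susceptibility is subpolynomial or if the spectra have enough bands. We then show that a restriction on the interactions is necessary. If the likelihood is maximized over all nearest neighbour fields, BIC finds several classes in white noise, and the threshold penalty for white noise is exactly twice that of BIC.
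\end{abstract}

\section{Introduction}

Suppose that a spectrum $Y_v\in\R^p$ is recorded at each of the $n$ pixels $v$ of an image, and that each pixel carries an unobserved label $Z_v\in\{1,\dots,k\}$. Given the labels, the spectra are independent, and $Y_v$ is Gaussian with parameters that depend only on $Z_v$. The labels themselves are dependent: they form a Gibbs field. We want to recover the number $k$ of classes from a single image.

This hidden Markov random field model has been standard in segmentation since Geman and Geman \cite{GG} and Besag \cite{Be}. The number of classes is commonly chosen with an approximation of Schwarz's BIC \cite{Sc}, such as those of Stanford and Raftery \cite{SR}, Forbes and Peyrard \cite{FP}, or Stoehr, Marin and Pudlo \cite{SMP}. To our knowledge, the criterion that these methods approximate has not been proved consistent, even with a prior bound on $k$. Comets and Gidas \cite{CG} prove that maximum likelihood is consistent when $k$ is known. Ji and Seymour \cite{JS} and Csisz\'ar and Talata \cite{CT} select the neighbourhood of a field that is observed without noise.

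Much more is known for independent labels. Keribin \cite{Ke} and Gassiat and van Handel \cite{GH} prove the consistency of BIC from the local geometry of mixtures, and \cite{GH} shows that penalties of order $\ln\ln n$ suffice for location mixtures. For hidden Markov chains, coding inequalities give consistent penalties that are heavier than BIC \cite{GB,CGG}. Our starting point is the work of Cohen and Le Pennec \cite{CL} on hyperspectral segmentation. There the labels are independent, with proportions that are constant on each region of a partition, and a penalty $\kappa\times\text{dimension}\times\ln n$ yields an oracle inequality for the density. The constant $\kappa$ is left to be calibrated. These authors are motivated by the choice of the number of classes, and they ask what remains of the Wilks phenomenon without identifiability.

We consider these questions when the labels interact. Given models $S_k$ of dimension $D_k$, BIC selects
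\begin{equation}\label{eq:bic}
\widehat k\in\operatorname*{argmin}_{1\le k\le\km}\Big(-\sup_{s\in S_k}\ln s(Y)+\frac{D_k}{2}\ln n\Big).
\end{equation}
The methods used for mixtures do not apply, because the likelihood has no usable expansion across a phase transition. Our first main result is a finite sample bound on the probability that $\widehat k$ differs from the true number $k_0$, valid on any graph of bounded degree. It gives the consistency of BIC for images with bounded interactions, under the conditions listed in the abstract. The second main result goes in the opposite direction. With unrestricted interactions, an overfitted model can gain almost $D_k\ln n$ in log-likelihood on pure noise, where Wilks' theorem would predict about $D_k/2$. BIC is then inconsistent.

The positive result starts, like \cite{GB,CGG}, from Shtarkov's integral \cite{Sh} of the maximized likelihood of the complete data. This integral is of order $n^{D_k/2}$, whereas BIC can only afford $n^{(D_k-D_{k_0})/2}$. We recover the difference by integrating only over typical images. Such an image determines $D_{k_0}$ functions of the hidden sufficient statistic, and it forces the surplus classes to be close to true ones. The count is similar in spirit to the prior volume computations of Rousseau and Mengersen \cite{RM}. We also borrow a moment argument from Belkin and Sinha \cite{BS}, and the idea of estimating label statistics by inverting the noise, found for instance in \cite{FrP}. The negative result uses macro-tiles, as in Durand, Romashchenko and Shen \cite{DRS}. It builds a field whose number of ground states is close to the general upper bound of Elizalde and Woods \cite{EW}.

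Section \ref{sec:general} treats a general graph. The setting is given in Section \ref{sec:frame} and the theorem in Section \ref{sec:thm}. Section \ref{sec:images} deals with images, first with bounded interactions and then with unrestricted ones. All proofs are in the Appendix.

\section{Penalized maximum likelihood with dependent labels}\label{sec:general}

\subsection{Framework and notation}\label{sec:frame}

The sites form a graph $V$ with $n\ge3$ vertices and degrees at most $\Delta$. We write $N[v]$ for the set made of $v$ and its neighbours, and $[k]=\{1,\dots,k\}$. For each $k\le\km$ we are given a statistic
\[
T_k(z)=\sum_{v\in V}\tau_{k,v}(z)\in\R^{d_k},\qquad z\in[k]^V,
\]
where $\tau_{k,v}$ depends only on the labels in $N[v]$ and has coordinates in $[-2,2]$. It may vary with $v$, which allows for covariates. The dimensions $d_k$ do not depend on $n$, and $d_1=0$. The labels follow the finite volume Gibbs law
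\[
P_\alpha(z)\propto\exp\langle\alpha,T_k(z)\rangle,\qquad \alpha\in[-B,B]^{d_k},\quad B\ge1 .
\]

The Gaussian densities are written in their natural parameters,
\[
\Phi_\vartheta(y)\propto\exp\big(\langle\vartheta,S(y)\rangle-\Psi(\vartheta)\big)\,h(y),\qquad\vartheta\in\Xi ,
\]
where $\Xi$ is a compact subset of the natural parameter space in $\R^q$. Either the covariance is known, in which case we take it to be the identity and $q=p$, or each class has its own unknown covariance and $q=p+p(p+1)/2$. For $\bt=(\vartheta_1,\dots,\vartheta_k)$ let $\Phi_{\bt}(y|z)=\prod_v\Phi_{\vartheta_{z_v}}(y_v)$. The model with $k$ classes is
\[
S_k=\Big\{\,y\mapsto\sum_zP_\alpha(z)\Phi_{\bt}(y|z)\ \Big|\ \alpha\in[-B,B]^{d_k},\ \bt\in\Xi^k\Big\},\qquad D_k=d_k+kq .
\]
We assume throughout that the true density $s_0$ belongs to $S_{k_0}$ for some $k_0\le\km$. Its parameters are $\alpha^0$ and pairwise distinct $\vartheta^0_1,\dots,\vartheta^0_{k_0}$.

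Our first assumption says that $T_k$ has no redundant coordinate. It needs to be checked only at $\alpha=0$, where the labels are independent and uniform.

\begin{assumptionI}
There is $c_0>0$ such that $\Var_0\langle u,T_k\rangle\ge c_0n|u|^2$ for all $k\le\km$ and $u\in\R^{d_k}$.
\end{assumptionI}

The second one, used only for part of the theorem, says that the family is stable when classes are merged.

\begin{assumptionM}
There is a constant $c_1$ such that, for every surjection $\varphi:[k]\to[k']$, there are a surjective linear map $L_\varphi$ that does not depend on $n$ and a vector $b_\varphi$ with
\[
|T_{k'}(\varphi\circ z)-L_\varphi T_k(z)-b_\varphi|\le c_1\sqrt n\qquad\text{for all }z\in[k]^V .
\]
\end{assumptionM}

\subsection{A general theorem for the selection of the number of classes}\label{sec:thm}

We call \emph{box} any cube of the grid of mesh $\sqrt n$ in $\R^{d_k}$.

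\begin{theorem}\label{th:main}
Assume (I) and let $\lambda=e^B\ln n$. There are $\gamma\in(0,1/2]$ and $C$ such that the following holds.
\begin{enumerate}
\item[(i)] $\Pb(\widehat k\ne k_0)\le\lambda^C\,n^{(d_{k_0}-\gamma q)/2}$.
\item[(ii)] If (M) holds and $\mathcal K\subset\R^{d_{k_0}}$ is a union of $\chi\ge1$ boxes, then
\[
\Pb(\widehat k\ne k_0)\le\Pb\big(T_{k_0}(Z)\notin\mathcal K\big)+\chi\,\lambda^C\,n^{-\gamma q/2}.
\]
\item[(iii)] With probability at least $1-\lambda^C/n$, the class parameters of every maximum likelihood estimate in $S_{k_0}$ are, up to relabelling, within $\lambda^Cn^{-1/2}$ of the true ones.
\end{enumerate}
The exponent $\gamma$ depends only on $\km$, and $\gamma=1/2$ when the covariance is known. The constant $C$ depends only on $\Delta$, $\km$, the $d_k$, $\Xi$, the $\vartheta_j^0$ and the constants and maps in the assumptions. It does not depend on $n$, $B$ or $\alpha^0$.
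\end{theorem}

No mixing is required, either of the true field or of the fitted ones. The factor $\lambda^C$ is $n^{o(1)}$ as soon as $B=o(\ln n)$, so a bound on $\alpha^0$ need not be known in advance.

By (i), BIC is consistent at every parameter when $\gamma q>d_{k_0}$. For a known covariance this reads $p>2d_{k_0}$. As $\gamma$ does not depend on $p$, the condition holds in all cases once the spectra have enough bands.

Part (ii) puts no condition on $p$. It asks instead that the true sufficient statistic be concentrated on few boxes, which allows for the coexistence of several phases. It can be expressed through the susceptibility $\sigma_n(\alpha^0)=n^{-1}\operatorname{tr}\Cov_{\alpha^0}T_{k_0}$. Let $\delta=\gamma q/(d_{k_0}+2)$, and take for $\mathcal K$ the boxes that meet the ball of radius $n^{(1+\delta)/2}$ around $\E\,T_{k_0}(Z)$. Then $\chi\le Cn^{\delta d_{k_0}/2}$, and Chebyshev's inequality gives
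\begin{equation}\label{eq:susc}
\Pb(\widehat k\ne k_0)\le\big(\sigma_n(\alpha^0)+\lambda^C\big)\,n^{-\delta}.
\end{equation}

\section{Hidden fields for image segmentation}\label{sec:images}

\subsection{Label models}

Let $V=\{1,\dots,m\}^2$, so that $n=m^2$, with its nearest neighbour graph and a free or periodic boundary. A fixed partition $\mathcal P$ of the unit square into rectangles divides the pixels into regions. We consider three families.
\begin{itemize}
\item \emph{Independent labels.} $T_k$ lists the number of pixels with label $i<k$ in each region. This is the spatial mixture of \cite{CL} for a given partition.
\item \emph{Nearest neighbour fields.} $T_k$ also lists, for $i,j<k$ and for each of the two directions $e$, the number of pairs $(v,v+e)$ with labels $(i,j)$. Here $d_k=|\mathcal P|(k-1)+2(k-1)^2$.
\item \emph{Potts fields.} $P_\alpha(z)\propto\prod_v\pi_{z_v}\exp\big(\beta\sum_{v\sim v'}\one\{z_v=z_{v'}\}\big)$, with $\pi_k=1$ and $\alpha=(\ln\pi_1,\dots,\ln\pi_{k-1},\beta)$. Here $d_k=k$ for $k\ge2$.
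\end{itemize}

\begin{proposition}\label{prop:ass}
For $m$ large, the three families satisfy (I), and the first two satisfy (M).
\end{proposition}

\subsection{Bounded interactions}

In this section the true parameters are fixed, and $B=B_n\to\infty$ with $B_n=o(\ln n)$. We begin with the model most used in practice.

\begin{theorem}\label{th:potts}
For the hidden Potts model, for every $p$ and every value of the true parameters,
\[
\Pb(\widehat k\ne k_0)\le n^{-\gamma q/2+o(1)} .
\]
\end{theorem}

This is not a direct consequence of Theorem \ref{th:main}: the Potts family does not satisfy (M), and its susceptibility is large at a phase transition. The proof adds a local comparison between a Potts field and a Potts field with merged classes.

\begin{theorem}\label{th:nn}
For hidden nearest neighbour fields, $\Pb(\widehat k\ne k_0)\to0$ if $\sigma_n(\alpha^0)=n^{o(1)}$ or if $\gamma q>d_{k_0}$. For every $p$ and Lebesgue almost every $\alpha^0$, these probabilities are summable along $m=2^j$. For independent labels, $\Pb(\widehat k\ne k_0)\to0$ at every parameter.
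\end{theorem}

\subsection{Unrestricted interactions}

The bound on $\alpha$ may look like a technical convenience, but it is not. Consider nearest neighbour fields on the torus, with a single region and with $\alpha$ free in $\R^{d_k}$. Let $m$ run through the powers of two, and let $\Xi$ be a neighbourhood of the standard Gaussian.

\begin{theorem}\label{th:neg}
Let the $Y_v$ be independent standard Gaussian vectors, so that $k_0=1$. Let $\widehat k_c$ be defined by \eqref{eq:bic} with the penalty $cD_k\ln n$.
\begin{enumerate}
\item[(i)] If $c>1$, then $\Pb(\widehat k_c=1)\to1$ for every $\km$.
\item[(ii)] If $c<1$, there is $k_c$ such that $\Pb(\widehat k_c=1)\to0$ whenever $\km\ge k_c$.
\end{enumerate}
In particular BIC, which corresponds to $c=1/2$, is inconsistent.
\end{theorem}

At zero temperature, almost every interaction parameter can be made to position two faint lines in the image, each among about $\sqrt n$ locations. Moving these lines to where the noise is largest gains $\ln n$ per parameter. The value of $k_c$ given by the proof is very large, so the theorem does not predict the behaviour of an algorithm on a real image. It shows that any general consistency theorem must restrict the interactions.

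Several questions are not settled here. We keep $\km$ fixed and use the exact likelihood, which in practice has to be approximated. For general nearest neighbour fields with few bands, we do not treat the parameters at which $T_{k_0}$ spreads over too many boxes for Theorem \ref{th:main}(ii), as may happen at a continuous phase transition. We do not know whether a penalty $o(\ln n)$ suffices for bounded interactions. Finally, the question of \cite{CL} on the risk of the segmentation itself is not addressed.

\appendix

\section{Proofs for Section \ref{sec:general}}

Below, $C$ denotes constants with the dependence allowed in Theorem \ref{th:main}, and $x=O_*(r)$ means $|x|\le\lambda^Cr$. Since $\lambda\ge2$, constant factors are absorbed in $\lambda^C$. We may assume that $\lambda^{C'}\le n$ for a constant $C'$ as large as we wish, since otherwise the bounds of the theorem are trivial for $C$ large enough. We set $A=D_{k_0}+1$. We fix a compact convex subset $\Xi'$ of the natural parameter space that contains a neighbourhood of $\Xi$. The lemmas are proved in Section \ref{sec:lemmas}.

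\subsection{Proof of Theorem \ref{th:main}}\label{sec:proofmain}

\paragraph{An envelope of the model.}
Let $N_i(z)$ be the number of sites with label $i$. We first record two consequences of the bound on $\alpha$.

\begin{lemma}\label{lem:energy}
For every $\alpha\in[-B,B]^{d_k}$ we have $\Cov_\alpha T_k\succeq\lambda^{-C}n\,\mathrm{Id}$. Moreover, with $P_\alpha$-probability at least $1-n^{-A}$, the labelling is \emph{balanced}: $N_i(z)\ge\lambda^{-C}n$ for all $i$.
\end{lemma}

Let $\overline P(z)=\max_\alpha P_\alpha(z)$. The convexity given by Lemma \ref{lem:energy} makes the maximizer nearly constant on a box, whether or not there is a phase transition.

\begin{lemma}\label{lem:box}
There is a map $z\mapsto\alpha(z)\in[-B,B]^{d_k}$ such that $\overline P(z)\le e\,P_{\alpha(z)}(z)$, and which takes at most $\lambda^C$ values when $T_k(z)$ ranges over a box.
\end{lemma}

Hence, for every box $Q$,
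\begin{equation}\label{eq:box}
\sum_{z:\,T_k(z)\in Q}\overline P(z)\le\lambda^C .
\end{equation}
There are at most $Cn^{d_k/2}$ nonempty boxes. Therefore, if $P_\alpha(\mathcal B_\alpha)\le Cn^{-A}$ for every $\alpha$,
\begin{equation}\label{eq:discard}
\sum_{z:\,z\in\mathcal B_{\alpha(z)}}\overline P(z)\le\lambda^Cn^{d_k/2-A}.
\end{equation}

The class parameters are discretized on $\mathcal G=\Xi'\cap n^{-1/2}\Z^q$, which has at most $Cn^{q/2}$ points.

\begin{lemma}\label{lem:grid}
For all $\bt\in\Xi^k$, $y$ and $z$, there is $\bt'\in\mathcal G^k$ with $|\bt'-\bt|\le Cn^{-1/2}$ and $\Phi_{\bt}(y|z)\le C\,\Phi_{\bt'}(y|z)$.
\end{lemma}

It follows that
\begin{equation}\label{eq:env}
\sup_{s\in S_k}s(y)\le C\,M_k(y),\qquad M_k(y)=\sum_z\sum_{\bt\in\mathcal G^k}\overline P(z)\,\Phi_{\bt}(y|z),\qquad\int M_k\le\lambda^Cn^{D_k/2}.
\end{equation}
If $\widehat k=k$, then $\sup_{S_k}s(Y)\ge n^{(D_k-D_{k_0})/2}s_0(Y)$. So, for every set $E$ of images,
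\begin{equation}\label{eq:markov}
\Pb(\widehat k=k,\ Y\in E)\le C\,n^{-(D_k-D_{k_0})/2}\int_EM_k .
\end{equation}

\paragraph{A typical set.}
The set $E$ is defined by polynomial statistics, provided by the next two lemmas.

\begin{lemma}\label{lem:mom}
There are $r$ and $\gamma\in(0,1/2]$, depending only on $\km$, with the following property. Let $k\le\km$ and $\vartheta_i\in\Xi'$. If the moments of order at most $r$ of two mixtures $\sum_{i\le k}w_i\Phi_{\vartheta_i}$ and $\sum_{j\le k_0}w^0_j\Phi_{\vartheta^0_j}$ differ by at most $\epsilon$, then
\[
w_i\min_j|\vartheta_i-\vartheta_j^0|\le C\epsilon^\gamma\qquad\text{for all }i .
\]
One can take $\gamma=1/2$ when the covariance is known.
\end{lemma}

\begin{lemma}\label{lem:dual}
Let $J=\lceil1/\gamma\rceil$. For every polynomial $f$ on $\R^p$ and every $j\le k_0$, there is a polynomial $f^{(j)}$ such that
\[
\big|\E_\vartheta f^{(j)}-\one\{j'=j\}\,\E_\vartheta f\big|\le C_f\,|\vartheta-\vartheta^0_{j'}|^J\qquad\text{for all }j'\le k_0,\ \vartheta\in\Xi' .
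\]
\end{lemma}

Let $h_j=f^{(j)}$ for $f=1$. Let $g_j$ be the vector of the $f^{(j)}$ as $f$ ranges over the coordinates of $S-\nabla\Psi(\vartheta_j^0)$. The vector $U(y)$ collects the sums $\sum_vf(y_v)$ for the monomials $f$ of degree at most $r$, the sums $\sum_vh_j(y_v)$ and $\sum_vg_j(y_v)$, and
\begin{equation}\label{eq:That}
\widehat T(y)=\sum_v\ \sum_{x\in[k_0]^{N[v]}}\tau_{k_0,v}(x)\prod_{v'\in N[v]}h_{x_{v'}}(y_{v'}) .
\end{equation}
Let $\mu(z,\bt)$ be the mean of $U$ under $\Phi_{\bt}(\cdot|z)$. Under this law, each coordinate of $U$ is a polynomial of bounded degree in independent Gaussian variables. Its variance is at most $Cn$, since each of its $n$ terms is independent of all but a bounded number of the others.

A polynomial $F$ of degree $d$ in Gaussian variables satisfies $\|F\|_t\le(t-1)^{d/2}\|F\|_2$ for $t\ge2$ \cite[Theorem 5.10]{Ja}. Taking $t$ of order $\ln n$ gives a radius $R=O_*(\sqrt n)$ such that, for all $z$ and $\bt$,
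\[
|U-\mu(z,\bt)|\le R\quad\text{with probability at least }1-n^{-A}.
\]

Let $\mathcal Z_0$ be the set of balanced $z^0\in[k_0]^V$ with $T_{k_0}(z^0)\in\mathcal K$. For (i) and (iii) we take $\mathcal K=\R^{d_{k_0}}$. Define
\[
E=\big\{y\ :\ |U(y)-\mu(z^0,\bt^0)|\le R\text{ for some }z^0\in\mathcal Z_0\big\}.
\]
Then $\Pb(Y\notin E)\le\Pb(T_{k_0}(Z)\notin\mathcal K)+2n^{-A}$.

\paragraph{Compatible pairs.}
Call $(z,\bt)\in[k]^V\times\mathcal G^k$ \emph{compatible} if $z$ is balanced and $|\mu(z,\bt)-\mu(z^0,\bt^0)|\le2R$ for some $z^0\in\mathcal Z_0$. Unbalanced labellings are controlled by \eqref{eq:discard}. Any other incompatible pair gives probability at most $n^{-A}$ to $E$. Thus
\begin{equation}\label{eq:split}
\int_EM_k\le\lambda^Cn^{D_k/2-A}+\sum_{(z,\bt)\text{ compatible}}\overline P(z).
\end{equation}
The first term contributes at most $\lambda^Cn^{-1-q/2}$ to \eqref{eq:markov}.

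Take a compatible pair, and let $\vartheta^0_{\varphi(i)}$ be the true parameter closest to $\vartheta_i$. Lemma \ref{lem:mom}, with $w_i=N_i(z)/n$ and $w_j^0=N_j(z^0)/n$, gives
\begin{equation}\label{eq:close}
\vartheta_i-\vartheta^0_{\varphi(i)}=O_*(n^{-\gamma/2}).
\end{equation}
The error in Lemma \ref{lem:dual} is therefore $O_*(n^{-1/2})$ at each $\vartheta_i$, and it is zero at the true parameters. Comparing the remaining coordinates of $\mu(z,\bt)$ and $\mu(z^0,\bt^0)$, we obtain for every $j\le k_0$
\begin{align}
\sum_{\varphi(i)=j}N_i(z)&=N_j(z^0)+O_*(\sqrt n),\label{eq:c1}\\
\sum_{\varphi(i)=j}N_i(z)\big(\nabla\Psi(\vartheta_i)-\nabla\Psi(\vartheta_j^0)\big)&=O_*(\sqrt n),\label{eq:c2}\\
T_{k_0}(\varphi\circ z)&=T_{k_0}(z^0)+O_*(\sqrt n).\label{eq:c3}
\end{align}
As $z^0$ is balanced, \eqref{eq:c1} shows that $\varphi$ is onto. In particular there is no compatible pair when $k<k_0$, which settles underestimation.

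\paragraph{Counting.}
Let $k>k_0$, and fix $z$ and $\varphi$. Choose one representative $i$ in each set $\varphi^{-1}(j)$. By \eqref{eq:close}, each of the other $k-k_0$ parameters can take at most $\lambda^Cn^{(1-\gamma)q/2}$ values in $\mathcal G$. Once they are chosen, \eqref{eq:c2} determines each representative up to $O_*(n^{-1/2})$, because $z$ is balanced and $\nabla\Psi$ has a Lipschitz inverse on $\Xi'$. So each $z$ belongs to at most $\lambda^Cn^{(k-k_0)(1-\gamma)q/2}$ compatible pairs.

Suppose that $T_k(z)$ lies in one of $W$ boxes for all compatible pairs. By \eqref{eq:box}, \eqref{eq:markov} and \eqref{eq:split},
\begin{equation}\label{eq:final}
\Pb(\widehat k=k,\ Y\in E)\le\lambda^C\Big(n^{-1-q/2}+W\,n^{-(d_k-d_{k_0})/2}\,n^{-(k-k_0)\gamma q/2}\Big).
\end{equation}
We can always take $W\le Cn^{d_k/2}$, which proves (i). Under (M), \eqref{eq:c3} places $L_\varphi T_k(z)+b_\varphi$ within $O_*(\sqrt n)$ of $\mathcal K$. Since $L_\varphi$ is a fixed surjection and $|T_k|\le Cn$, we can take $W\le\chi\lambda^Cn^{(d_k-d_{k_0})/2}$. This proves (ii).

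Finally let $k=k_0$. Then $\varphi$ is a permutation, and \eqref{eq:c2} gives $\vartheta_i-\vartheta^0_{\varphi(i)}=O_*(n^{-1/2})$ for compatible pairs. Consider the densities of $S_{k_0}$ whose class parameters are further than $\lambda^Cn^{-1/2}$ from every relabelling of the true ones, with $C$ large. By Lemma \ref{lem:grid}, they are dominated by a constant times the incompatible terms of $M_{k_0}$. The probability that $Y\in E$ and that one of them is at least $s_0$ at $Y$ is thus at most $\lambda^Cn^{D_{k_0}/2-A}$. This proves (iii). \qed

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Changing one label changes $\langle\alpha,T_k\rangle$ by at most $CB$. So each label has conditional probability at least $\lambda^{-C}$ at any site, given any set of other labels. Hence $N_i$ dominates a binomial variable with parameters $n$ and $\lambda^{-C}$, and Chernoff's bound gives the second claim.

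Let $F=\langle u,T_k\rangle$, and let $\Gamma_v(z)$ be the squared oscillation of $F$ when only the label at $v$ varies. It depends on the labels within distance $2$ of $v$. By (I) and the Efron--Stein inequality, $\sum_v\E_0\Gamma_v\ge c_0n|u|^2$. Split $V$ into at most $\Delta^2+1$ sets whose sites are at mutual distance at least $3$. One of them, $V'$, satisfies $\sum_{v\in V'}\E_0\Gamma_v\ge n|u|^2/C$.

No $\tau_{k,v}$ involves two sites of $V'$. Given the labels outside $V'$, those in $V'$ are therefore independent under $P_\alpha$, and $F$ is additive in them. Thus
\[
\Var_\alpha F\ge\lambda^{-C}\sum_{v\in V'}\E_\alpha\Gamma_v\ge\lambda^{-C}\sum_{v\in V'}\E_0\Gamma_v ,
\]
where the last step uses that every pattern on a ball of radius $2$ has probability at least $\lambda^{-C}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:box}]
By Lemma \ref{lem:energy}, $\ell_z(\alpha)=\ln P_\alpha(z)$ is strongly concave on $[-B,B]^{d_k}$ with modulus $\rho=\lambda^{-C}n$. Let $a$ and $a'$ maximize $\ell_z$ and $\ell_{z'}$. Both $\ell_z(a)-\ell_z(a')$ and $\ell_{z'}(a')-\ell_{z'}(a)$ are at least $\rho|a-a'|^2/2$, and their sum is $\langle a-a',T_k(z)-T_k(z')\rangle$. It follows that $|a-a'|\le|T_k(z)-T_k(z')|/\rho$, and then that
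\[
\ell_z(a)-\ell_z(a')\le|T_k(z)-T_k(z')|^2/\rho .
\]
Cut each box into $\lambda^C$ pieces of diameter at most $\sqrt\rho$. In each piece that is met by $T_k$, choose one labelling $z'$, and set $\alpha(z)=a'$ on that piece.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:grid}]
The function $\ell(\vartheta)=\sum_{v:z_v=i}\ln\Phi_\vartheta(y_v)$ has Hessian $-N_i\nabla^2\Psi\succeq-Cn\,\mathrm{Id}$ on $\Xi'$. The point $\vartheta_i$ is a convex combination of the corners of its cube in the grid $n^{-1/2}\Z^q$. So one corner $\vartheta_i'$ satisfies $\langle\nabla\ell(\vartheta_i),\vartheta_i'-\vartheta_i\rangle\ge0$, and then $\ell(\vartheta_i')\ge\ell(\vartheta_i)-C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
If the covariance is known, $\prod_j|\vartheta-\vartheta_j^0|^2$ is the expectation under $\Phi_\vartheta$ of a polynomial of degree $2k_0$. Its mean under the second mixing measure is zero, so $\sum_iw_i\prod_j|\vartheta_i-\vartheta^0_j|^2\le C\epsilon$. The $\vartheta^0_j$ being distinct, the claim follows with $\gamma=1/2$.

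For unknown covariances we start in dimension one, with the argument of \cite{BS}. Consider pairs of mixtures with $\km$ components each, means in $[-1,1]$ and variances in $[0,1]$. The differences of their moments are polynomials in the parameters. By Hilbert's basis theorem, the first $r$ differences generate all of them, for some $r$. If these vanish, the two mixtures coincide, and hence so do the two mixing measures.

Let $F$ be the largest of the first $r$ differences in absolute value. Let $G$ be the maximum over $i$ of $w_i$ times the distance from the $i$th component of the first mixture to the closest component of the second. These are continuous semi-algebraic functions on a compact semi-algebraic set, and $G$ vanishes where $F$ does. \L ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR} gives $G\le CF^\gamma$, with an exponent $\gamma\le1/2$ that depends only on $\km$.

In dimension $p$, apply this to a rescaled projection on a unit vector $u$, repeating components with zero weight if needed. Write $(m_i,\Sigma_i)$ and $(m_j^0,\Sigma_j^0)$ for the means and covariances, and
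\[
\rho_j(u)=|\langle u,m_i-m^0_j\rangle|+|\langle u,(\Sigma_i-\Sigma^0_j)u\rangle| .
\]
We get $w_i\min_j\rho_j(u)\le C\epsilon^\gamma$. Since the $\rho_j$ are bounded, $w_i\prod_j\rho_j(u)\le C\epsilon^\gamma$ for every $u$. A nonzero linear or quadratic form vanishes only on a null subset of the sphere. Homogeneity in each factor and compactness therefore give
\[
\sup_u\prod_j\rho_j(u)\ge C^{-1}\prod_j|\vartheta_i-\vartheta_j^0|\ge C^{-1}\min_j|\vartheta_i-\vartheta_j^0| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Let $\mathcal H_j$ be the space of products of $\Phi_{\vartheta_j^0}$ with polynomials of degree at most $2J$. The Gaussians being distinct, the sum $\mathcal H$ of these spaces is direct, as one sees by comparing growth along a generic line. An element of $\mathcal H$ whose moments all vanish is zero, since its Fourier transform is entire. As $\mathcal H$ has finite dimension, every linear form on it is integration against some polynomial.

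Let $f^{(j)}$ represent the form that equals integration against $f$ on $\mathcal H_j$ and vanishes on the other $\mathcal H_{j'}$. The derivatives of $\vartheta\mapsto\Phi_\vartheta$ of order less than $J$ at $\vartheta^0_{j'}$ belong to $\mathcal H_{j'}$. Taylor's formula concludes the proof.
\end{proof}

\section{Proofs for Section \ref{sec:images}}

\subsection{Proofs of Proposition \ref{prop:ass} and Theorem \ref{th:nn}}

\begin{proof}[Proof of Proposition \ref{prop:ass}]
Split $u$ into its site part $u_1$ and its pair part $u_2$, and use the orthogonal decomposition of $\langle u,T_k\rangle$ under independent uniform labels. A matrix whose last row and column vanish is determined by its doubly centred version, and the doubly centred identity matrix is nonzero for $k\ge2$. In all three families, the terms of order two thus have variance at least $n|u_2|^2/C$. Those of order one have variance at least $n(|u_1|-C|u_2|)_+^2/C$. Together these bounds give (I).

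In the first two families, the counts that involve the label $k$ are affine functions of $T_k$. This is exact on the torus, and true up to $O(m)=O(\sqrt n)$ with a free boundary. The counts of $\varphi\circ z$ are sums of counts of $z$, which defines $L_\varphi$ and $b_\varphi$. If $u$ is orthogonal to the range of $L_\varphi$, then $\langle u,T_{k'}(\varphi\circ z)\rangle$ is constant on the torus. As $\varphi$ is onto, (I) forces $u=0$. So $L_\varphi$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nn}]
The first claim follows from \eqref{eq:susc} and Theorem \ref{th:main}(i). The last one follows from \eqref{eq:susc}, since $\sigma_n$ is bounded for independent labels.

The variance of the $l$th coordinate of $T_{k_0}$ is the derivative of its mean with respect to $\alpha_l$, and this mean lies in $[-2n,2n]$. So the integral of $\sigma_n$ over a fixed cube is bounded uniformly in $n$. Hence $\sum_{m=2^j}\sigma_n(\alpha^0)n^{-\delta}$ is finite for almost every $\alpha^0$, and \eqref{eq:susc} applies.
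\end{proof}

\subsection{Proof of Theorem \ref{th:potts}}

Theorem \ref{th:main}(i) covers $k_0=1$, and underestimation was settled in Section \ref{sec:proofmain}. Let $k>k_0\ge2$. We run the same proof with additional statistics.

\paragraph{Local identities.}
Let $\Lambda=\{-3,\dots,3\}^2$. Suppose that $\zeta_v=O_*(1)$ is a function of the labels in $v+\Lambda$, and that it is centred under $P_\alpha$ given the labels outside $v+\Lambda$. Split the translates of $\Lambda$ that fit in the image into a bounded number of groups of disjoint, non-adjacent squares. Within a group, the $\zeta_v$ are independent and centred given the labels outside the squares. Hoeffding's inequality gives
\begin{equation}\label{eq:dlr}
\sum_v\zeta_v=O_*(\sqrt n)\quad\text{with $P_\alpha$-probability at least }1-n^{-A}.
\end{equation}

Fix a surjection $\varphi:[k]\to[k_0]$ and two merged classes, which we call $1$ and $2$. Let $x^\emptyset$ be the checkerboard of $1$'s and $2$'s on $\Lambda$, with a $2$ at the origin. Consider the sites $a=(0,0)$, $a'=(1,1)$ and $b=(0,1)$. For $H$ equal to $\{a\}$, $\{a,a'\}$ or $\{b\}$, let $x^H$ be obtained by exchanging $1$ and $2$ on $H$.

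Neighbours in different merged classes do not interact. So the ratio $\kappa_H$ of the conditional probabilities of $\varphi\circ z=x^H$ and of $\varphi\circ z=x^\emptyset$, given the labels outside $\Lambda$, does not depend on these labels. To compute it, put $t=e^\beta-1$, $\Pi_j=\sum_{\varphi(i)=j}\pi_i$ and $\bar\pi_i=\pi_i/\Pi_{\varphi(i)}$. For independent $i_1,\dots,i_4$ with law $\bar\pi$ on $\varphi^{-1}(j)$, let
\[
F_j=\sum_{\varphi(i)=j}\bar\pi_i\prod_{l=1}^4\big(1+t\,\one\{i_l=i\}\big),\qquad\text{so that}\quad\E F_j=\sum_{\varphi(i)=j}\bar\pi_i(1+t\bar\pi_i)^4 .
\]
A flipped site is joined to its four neighbours, and $a$ and $a'$ have two neighbours in common. Therefore
\[
\kappa_{a}=\frac{\Pi_1}{\Pi_2}\E F_1,\qquad\kappa_{b}=\frac{\Pi_2}{\Pi_1}\E F_2,\qquad\kappa_{aa'}-\kappa_a^2=\Big(\frac{\Pi_1}{\Pi_2}\Big)^2\Var G(i_1,i_2),
\]
where $G(i_1,i_2)=\E[F_1|i_1,i_2]$. With $c_i=\bar\pi_i(1+t\bar\pi_i)^2\ge\lambda^{-C}$, two distinct labels $i,i'\in\varphi^{-1}(1)$ satisfy
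\[
G(i,i)+G(i',i')-2G(i,i')=t^2(c_i+c_{i'}).
\]
Hence $\kappa_{aa'}-\kappa_a^2\ge\lambda^{-C}t^4$ whenever class $1$ merges at least two labels. For the true field, where nothing is merged, the same formulas give $\kappa^0_{aa'}=(\kappa^0_a)^2$ and $\kappa_a^0\kappa_b^0=e^{8\beta^0}$.

Call a labelling \emph{$\alpha$-regular} if it satisfies the bound in \eqref{eq:dlr} for the following choices of $\zeta_v$:
\begin{itemize}
\item $\one\{\varphi\circ z=x^H\text{ on }v+\Lambda\}-\kappa_H\one\{\varphi\circ z=x^\emptyset\text{ on }v+\Lambda\}$, for all $\varphi$, all pairs of merged classes and all $H$;
\item $\one\{z_v=i\}-P_\alpha(z_v=i\mid\text{other labels})$, alone or multiplied by $\one\{z_{v+e}=i\}$, for all $i$ and both directions $e$.
\end{itemize}
By \eqref{eq:discard}, we may add to the definition of compatibility that $z$ is $\alpha(z)$-regular. We restrict $\mathcal Z_0$ to labellings that are $\alpha^0$-regular and contain each checkerboard pattern at least $\lambda^{-C}n$ times. The latter property fails with probability at most $Cn^{-A}$, by the binomial comparison of Lemma \ref{lem:energy} applied to disjoint squares. Finally we add to $U$ the estimates, built as in \eqref{eq:That}, of the number of occurrences of each pattern on $\Lambda$.

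\paragraph{Consequences for compatible pairs.}
As in \eqref{eq:c3}, the pattern counts of $\varphi\circ z$ and $z^0$ now agree up to $O_*(\sqrt n)$. Regularity then gives $\kappa_H=\kappa^0_H+O_*(n^{-1/2})$, where $\kappa_H$ is computed at $\alpha(z)$. Since $k>k_0$, we can choose class $1$ so that it merges at least two labels. We obtain
\[
t=O_*(n^{-1/8}),\qquad\ln\big(\E F_1\,\E F_2\big)=8\beta^0+O_*(n^{-1/2}).
\]
For small $t$, the absolute value of this logarithm lies between $|t|/C$ and $C|t|$.

If $\beta^0\ne0$, these relations are contradictory for large $n$. There is then no compatible pair, and \eqref{eq:final} holds with $W=0$ and $\mathcal K=\R^{d_{k_0}}$.

If $\beta^0=0$, they give $t=O_*(n^{-1/2})$. The conditional probability of the label $i$ at any site is then $\pi_i/\sum_{i'}\pi_{i'}+O_*(n^{-1/2})$. By regularity, the number of edges with equal labels is $2\sum_iN_i(z)^2/n+O_*(\sqrt n)$. The true labels are independent, so by Hoeffding's inequality we can take for $\mathcal K$ the boxes within $O_*(\sqrt n)$ of $\E\,T_{k_0}(Z)$, at a cost $n^{-A}$ in probability. Then \eqref{eq:c1} fixes $k_0$ sums of the $N_i(z)$ up to $O_*(\sqrt n)$. This leaves
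\[
W\le\lambda^Cn^{(k-k_0)/2}=\lambda^Cn^{(d_k-d_{k_0})/2}
\]
boxes. In both cases \eqref{eq:final} gives the result. \qed

\subsection{Proof of Theorem \ref{th:neg}}

Write $\mathrm{LR}_k=\sup_{s\in S_k}\ln(s/s_0)(Y)$. By Wilks' theorem, $0\le\mathrm{LR}_1=O_P(1)$.

\paragraph{Upper bound.}
The statistic $T_k$ takes at most $(n+1)^{d_k}$ values, and $P_\alpha$ is constant on each of its level sets. So $\sum_z\sup_\alpha P_\alpha(z)\le(n+1)^{d_k}$. Lemma \ref{lem:grid} and Markov's inequality give $\mathrm{LR}_k\le(d_k+kq/2)\ln n+O_P(1)$. Since $d_k+kq/2\le D_k-D_1$ for $k\ge2$, this proves (i).

For (ii), fix an integer $b$ and let $K=2\cdot16^b$. We construct a model with $k=(1+o(1))4^b$ labels as $b\to\infty$, and such that
\begin{equation}\label{eq:lower}
\mathrm{LR}_k\ge\big(K-3-o_P(1)\big)\ln n\qquad\text{as }n\to\infty .
\end{equation}
This suffices, because $D_k\sim2k^2\sim K$ as $b\to\infty$. We call \emph{data labels} the $4^b$ words of $2b$ bits. We call \emph{layers} the $K$ triples $(e,i,j)$ made of a direction and two data labels, and identify them with $\Z/K\Z$ through their binary expansion.

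\paragraph{A system of cells.}
Consider a torus of $L\times L$ cells $(r,c)$, where $L=K\ell$. The state of a cell consists of a column word $(s,\kappa,\xi,\eta)$, a row word $(s',\kappa',\xi',\eta')$ and two bits $g$ and $u$. Here $s$ is a bit, $\kappa$ is a layer and $\xi,\eta\in\{0,1,2\}$, and similarly for the row word. We impose four rules.
\begin{enumerate}
\item[(R1)] The column word is constant along columns, the row word is constant along rows, and $g_{r,c}=g_{r-1,c-1}$.
\item[(R2)] $\kappa_c=\kappa_{c-1}+1$, and $\kappa_c=0$ if $s_c=1$.
\item[(R3)] $u_{r,c}-u_{r,c-1}=g_{r,c}-s_c$. In a cell with $g=1$, we have $u=1$ and the two words are equal.
\item[(R4)] In a cell with $u=1$, $g=0$ and $\kappa=\kappa'$, we have $\xi'=2$ if $\xi\ne0$, and $\eta'=2$ if $\eta\ne0$.
\end{enumerate}
If each cell also stores the bit $g$ of its left neighbour, these rules involve only a cell and its left and upper neighbours.

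Let $a$ be the number of columns with $s=1$. Summing (R3) along a row shows that exactly $a$ diagonals have $g=1$. If $a\ge1$, such a diagonal matches rows with columns, so that $a$ rows have $s'=1$. In all cases,
\[
H_1:=\tfrac2L\,\#\{\text{cells with }s=1\}-\#\{\text{cells with }s=s'=1\}=2a-a^2 ,
\]
and this is maximal exactly when $a=1$.

Suppose that $a=1$. After a translation, $s=1$ on the column $0$ and $g=1$ on the diagonal $r=c$. The word of row $r$ is then that of column $r$, and $u_{r,c}=\one\{c\ge r\}$ for $0\le r,c<L$. By (R4), the values of $\xi$ on the $\ell$ columns of layer $\kappa$ consist of some number $x_\kappa$ of nonzero terms followed by zeros. All the nonzero terms equal $2$, except possibly the last one. The same holds for $\eta$, with $y_\kappa$ nonzero terms. Conversely, every such choice satisfies the rules.

Call a cell \emph{active} if $s'=0$ and $\xi\ne0$, or if $s'=1$ and $\eta\ne0$. The columns of layer $\kappa$ contain
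\[
t_\kappa=(L-1)x_\kappa+y_\kappa
\]
active cells. This number determines $(x_\kappa,y_\kappa)$, since $y_\kappa\le\ell<L-1$. Among the cells with $\kappa=\kappa'$, those with $\xi\xi'\ne0$, with $\xi\eta'\ne0$ and with $\eta\eta'\ne0$ number respectively $\sum x_\kappa^2$, $\sum x_\kappa y_\kappa$ and $\sum y_\kappa^2$. Hence $\sum_\kappa t_\kappa^2$ is a linear combination of three counts of cells.

\paragraph{From cells to pixels.}
We replace each cell by a block of $M\times M$ pixels, as in \cite{DRS}, so that $L=m/M$. An \emph{ordinary label} consists of a position in $(\Z/M\Z)^2$ and of one bit on each of its four sides. Two ordinary labels may be neighbours only if their positions are consecutive in the relevant direction and their bits agree on the common side. By restricting the admissible quadruples of bits at each position, we can draw in the block any Boolean circuit, with wires, crossings, gates and free bits, and we can constrain its outputs.

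Our circuit holds the state of the cell as free bits and sends it to the blocks on the right and below. It checks (R1)--(R4) against the states received from the left and from above. It also shows at fixed positions the indicators counted above, together with $\one\{\xi=1\}$ and $\one\{\eta=1\}$. A state has $O(b)$ bits, so the circuit has $b^{O(1)}$ gates, and we can take for $M$ a power of two of size $b^{O(1)}$.

Four positions of the block are \emph{holes}, which no ordinary label occupies. They form one horizontal and one vertical domino, far from each other and from the sides of the block. A data label may be the neighbour of any data label. It may be the neighbour of an ordinary label only where the position of the latter expects a hole. The circuit computes what each domino must contain. For the domino of direction $e$, this is $(i,j)$ if the cell is active and $\kappa=(e,i,j)$, and $(0,0)$ otherwise.

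To write a data label in a hole, we let two lines of $b$ pixels end next to it. The labels on such a line carry an additional word of $b$ bits, which must be constant along the line. The $l$th pixel of the line compares the $l$th bit of this word with a wire of the circuit. The last pixel accepts only the data labels whose first half (for one line) or second half (for the other) is this word. The total number of labels is
\[
k=4^b+O\big(M^2+b\,2^b\big)=(1+o(1))\,4^b .
\]

The ordinary positions form a connected set, and every hole is adjacent to one of them. So a labelling without forbidden pairs either consists only of data labels, or is a periodic array of blocks that encodes cells satisfying (R1)--(R4). In the second case, every count of cells used above is a count of labels. Moreover, when $a=1$ and $\kappa=(e,i,j)$ with $(i,j)\ne(0,0)$, the number $t_\kappa$ is the number of pairs $(i,j)$ in direction $e$. We call these $K-2$ layers \emph{useful}.

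\paragraph{Ground states.}
For each useful layer choose $x^0_\kappa,y^0_\kappa\in\{1,\dots,\ell\}$ and set $t^0_\kappa=(L-1)x^0_\kappa+y^0_\kappa$. Set $t^0_\kappa=0$ for the other two layers. Let $H_0$ be minus the number of forbidden pairs, and let
\[
H_2=\sum_\kappa\big(2t_\kappa^0t_\kappa-t_\kappa^2\big),\qquad H_3=\#\{\text{cells with }\xi=1\}+\#\{\text{cells with }\eta=1\}.
\]
We extend $H_1$, $H_2$ and $H_3$ to all labellings through their expressions as linear combinations of counts of labels and of pairs. On the torus, all four functions are then affine in $T_k$.

There are finitely many labellings. So, for $\Gamma$ large, the maximizers of $\Gamma^3H_0+\Gamma^2H_1+\Gamma H_2+H_3$ are the lexicographic maximizers of $(H_0,H_1,H_2,H_3)$. Multiplying this function by a factor that tends to infinity, we see that the uniform law on these maximizers is a limit of laws $P_\alpha$.

A maximizer has no forbidden pair. It has $a=1$, since $H_1=0$ on labellings made of data labels only. It has $t_\kappa=t^0_\kappa$ for every $\kappa$, by the choice of $H_2$. Finally, by the choice of $H_3$, the last nonzero value of $\xi$ and of $\eta$ equals $1$ in each useful layer.

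Call \emph{lit} the pixels that show the value $1$ for $\one\{\xi=1\}$ or $\one\{\eta=1\}$. In a maximizer, the set of lit pixels is a translate of a fixed set $\mathcal D$. This set is the union of $2(K-2)$ lines of $L$ pixels, one line for each $x^0_\kappa$ and one for each $y_\kappa^0$. Each line has $\ell$ possible locations, and all these locations are disjoint. By translation invariance, the lit set equals $\mathcal D$ with probability at least $1/n$.

\paragraph{The likelihood.}
Give to the labels of lit pixels the standard Gaussian law shifted by $\epsilon=\sqrt{2\ln\ell/L}$ in the first coordinate. Give the standard Gaussian law to all other labels. As $\epsilon\to0$, these parameters belong to $\Xi$ for large $n$.

For each possible location of each line, let $G$ be the sum of the first coordinates of the $Y_v$ on it, divided by $\sqrt L$. These variables are independent and standard Gaussian. We keep only the labellings whose lit set is $\mathcal D$, and we optimize over the $x^0_\kappa$ and $y^0_\kappa$. This gives
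\[
\mathrm{LR}_k\ge-\ln n+\sum_{\text{lines}}\Big(\sqrt{2\ln\ell}\,\max_{\text{locations}}G-\ln\ell\Big).
\]
Each maximum equals $(1+o_P(1))\sqrt{2\ln\ell}$, and $\ln\ell\sim\frac12\ln n$. Each of the $2(K-2)$ terms is therefore $(\frac12+o_P(1))\ln n$, which proves \eqref{eq:lower}. \qed

\end{document}
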